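\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\let\ge\geqslant
\let\le\leqslant
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\d}{{\mathrm d}}
\newcommand\bbf{{\boldsymbol f}}
\newcommand\bg{{\boldsymbol g}}
\newcommand\bh{{\boldsymbol h}}
\newcommand\bu{{\boldsymbol u}}
\newcommand\bF{{\boldsymbol F}}
\newcommand\cH{{\mathcal H}}

\begin{document}

\title[Algebraic independence of Mahler functions]
{Algebraic independence of Mahler functions\\ via scaling and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F(z)$ be the Dilcher--Stolarsky series, which satisfies
$F(z)=(1+z+z^2)F(z^4)-z^4F(z^{16})$. Brent, Coons, and Zudilin proved that
there is no algebraic relation over $\mathbb{C}(z)$ among $F(z)$, $F(z^4)$,
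$F'(z)$, and $F'(z^4)$. We give a short proof of their theorem that needs only
classical complex analysis and covers derivatives of all orders at once.
After the substitution $z=e^{-t}$, it compares the effect on a supposed
relation of the scaling $t\mapsto4t$ with that of the translation
$t\mapsto t+6\pi i$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A power series $f(z)\in\mathbb{C}[[z]]$ is called a \emph{Mahler function} if,
for some integers $k\ge2$ and $d\ge0$, the series
$1,f(z),f(z^k),\dots,f(z^{k^d})$ are linearly dependent over $\mathbb{C}(z)$;
the least such $d$ is its \emph{degree}. Mahler's method converts the algebraic
independence of such functions into that of their values. The independence of
the functions has to be supplied separately, and beyond degree one this is
usually laborious.

A much studied example of degree two is the series
$F(z)=1+z+z^2+z^5+z^6+\cdots$ of Dilcher and Stolarsky \cite{DS2009}. It has
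coefficients in $\{0,1\}$, hence converges in the unit disc, and it satisfies
\begin{equation}
\label{Fdefn}
F(z)=(1+z+z^2)F(z^4)-z^4F(z^{16}).
\end{equation}
Its transcendence is due to Coons \cite{C2010}, that of its values to
Adamczewski \cite{A2010}, and the algebraic independence of $F(z)$ and $F(z^4)$
to Bundschuh and V\"a\"an\"anen \cite{BV2014}. Brent, Coons, and Zudilin
\cite[Theorem~1]{BCZ} adjoined the first derivatives, and predicted that the
higher ones could be adjoined too. We prove their theorem in this stronger form.

\begin{theorem}
\label{funcs}
The functions $F^{(n)}(z)$ and $F^{(n)}(z^4)$, where $n=0,1,2,\dots$, are
algebraically independent over $\mathbb{C}(z)$. In particular, so are
$F(z)$, $F(z^4)$, $F'(z)$, and $F'(z^4)$.
\end{theorem}

\noindent
As in \cite{BCZ}, a theorem of Ku.~Nishioka then gives an arithmetic counterpart.

\begin{theorem}
\label{numbers}
If $\alpha$ is algebraic and $0<|\alpha|<1$, then the numbers $F^{(n)}(\alpha)$
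and $F^{(n)}(\alpha^4)$, where $n=0,1,2,\dots$, are algebraically independent
over $\mathbb{Q}$.
\end{theorem}

The proof in \cite{BCZ} finds the radial asymptotics of $F(z)$ from a continued
fraction and Mellin transforms. It uses them to reduce a relation to a
polynomial functional equation, which is then excluded by means of spectra of
tensor products, matrices at roots of unity of prime order, and congruences for
Fibonacci numbers.

A second route is now available. Dreyfus, Hardouin, and Roques \cite{DHR} used
parametrised difference Galois theory and Cassidy's classification of
differential algebraic groups to obtain a criterion that reduces
Theorem~\ref{funcs} to showing that the Galois group of \eqref{Fdefn} contains
$SL_2(\mathbb{C})$. That condition can be decided by the algorithms of Roques
\cite{R2018} and of Chyzak, Dreyfus, Dumas, and Mezzarobba \cite{CDDM}, who
applied theirs to equations from the literature; see also \cite{BV2015}. We
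therefore claim novelty for the proof of Theorem~\ref{funcs}, not for its
statement. The general theorem of Adamczewski, Dreyfus, and Hardouin \cite{ADH}
gives the independence of the derivatives of $F(z)$ alone.

Our proof uses no Galois theory, and there is no auxiliary equation whose
polynomial or rational solutions must be searched for. It relies on two
textbook facts: Hadamard's factorisation theorem, and the finite dimension of
the solution space of a linear differential equation. Its starting point is an
exact substitute for the radial asymptotics. Let $\rho:=(1+\sqrt5)/2$, and recall
that an entire function has \emph{exponential type} if it is $O(e^{R|t|})$ for
some~$R$.

\begin{theorem}
\label{diagonal}
There is a $2\times2$ matrix $U(t)$ of entire functions of exponential type,
with $\det U(t)=e^{-4t/3}$, such that the functions defined for $\Re t>0$ by
$$
\begin{pmatrix} g_1(t)\\ g_2(t)\end{pmatrix}
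:=U(t)\begin{pmatrix} F(e^{-t})\\ F(e^{-4t})\end{pmatrix}
$$
satisfy $g_1(4t)=\rho^2g_1(t)$ and $g_2(4t)=\rho^{-2}g_2(t)$.
\end{theorem}

Since $\log_2\rho$ is irrational, every differential relation between $g_1$ and
$g_2$ also holds for $sg_1$ and $s^{-1}g_2$. The periodicity of $e^{-t}$ turns
this symmetry into a second one. Together they give too many solutions to the
linearisation of a relation of least degree.

Several ingredients are borrowed. The substitution $z=e^{-t}$ is used by Rand\'e
\cite{Rande} and in \cite{BCZ}, and $U(t)$ is the classical local solution of a
$q$-difference system \cite{Car}. Separating terms through the irrationality of
$\log_2\rho$ is an idea of \cite{BCZ}, developed further by Coons \cite{C2015}.
Transporting a local symmetry by a connection matrix is the principle behind the
density theorems of Sauloy \cite{Sauloy} and, for Mahler equations, Poulet
\cite{Poulet}. No result of these works is assumed below.

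Section~\ref{s2} contains the proof of Theorem~\ref{diagonal} and the separation
lemma. In Section~\ref{s3} we deduce Theorems~\ref{funcs} and~\ref{numbers},
postponing one statement, Theorem~\ref{nonpoly}, to Section~\ref{s4}.
Section~\ref{s5}, which is not needed for the proofs, recovers the asymptotics of
\cite{BCZ} and treats other functions, among them the companion $G(z)$ of $F(z)$.

\section{A diagonal system related to $F(z)$ and asymptotics}
\label{s2}

On the half-plane $\cH:=\{t\in\mathbb{C}:\Re t>0\}$ put
$\bbf(t):=(F(e^{-t}),F(e^{-4t}))^T$. Equation \eqref{Fdefn} becomes
$$
\bbf(t)=A(t)\bbf(4t),\qquad\text{where}\quad
A(t):=\begin{pmatrix} 1+e^{-t}+e^{-2t} & -e^{-4t}\\ 1&0\end{pmatrix}.
$$
The eigenvalues of $A(0)$ are $\rho^{\pm2}=4^{\pm\delta}$, where
$\delta:=\log_2\rho$. The number $\delta$ is irrational, because $\rho^n$ is
irrational for every $n\ge1$.

\begin{proof}[Proof of Theorem~\textup{\ref{diagonal}}]
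For each eigenvalue $\lambda$ of $A(0)$ we seek a row vector
$\bu(t)=\sum_{n\ge0}\bu_nt^n/n!$ with $\bu(t)A(t)=\lambda\bu(4t)$, that is, with
$$
\bu_n\bigl(4^n\lambda I-A(0)\bigr)=\sum_{j=1}^n\binom nj\bu_{n-j}A^{(j)}(0)
\qquad(n\ge0).
$$
Take for $\bu_0$ a left eigenvector belonging to $\lambda$. For $n\ge1$ the
matrix on the left is invertible, since $\delta$ is irrational, and so $\bu_n$
is determined. The inverse has norm $O(4^{-n})$, while $\|A^{(j)}(0)\|=O(4^j)$.
Thus if $\|\bu_m\|\le2^mK$ for all $m<n$, then
$$
\|\bu_n\|\le C\,4^{-n}(2+4)^nK,
$$
with $C$ independent of $n$ and $K$. This is at most $2^nK$ for all $n$ beyond
some $n_0$ depending only on $C$. Choosing $K$ to suit the indices up to $n_0$,
we obtain $\|\bu_n\|\le2^nK$ for all $n$. Hence $\bu(t)$ is entire and
$\|\bu(t)\|\le Ke^{2|t|}$.

Let $U(t)$ have as its rows the solutions for $\lambda=\rho^{-2}$ and
$\lambda=\rho^2$, scaled so that $\det U(0)=1$. Then
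$$
U(t)A(t)=\diag(\rho^{-2},\rho^2)\,U(4t).
$$
Applying both sides to $\bbf(4t)$ gives the equations for $g_1$ and $g_2$.
Taking determinants shows that the entire function $e^{4t/3}\det U(t)$ is
invariant under $t\mapsto4t$, so it is the constant~$1$.
\end{proof}

We say that a holomorphic function $h$ on $\cH$ has \emph{weight}
$w\in\mathbb{R}$ if $h(4t)=4^wh(t)$. Weights add under multiplication, and
\begin{equation}
\label{weights}
t,\quad g_1^{(n)},\quad g_2^{(n)}
\qquad\text{have weights}\qquad
1,\quad \delta-n,\quad -\delta-n,
\end{equation}
respectively. Terms of different weights cannot cancel, in the following sense.

\begin{lemma}
\label{separate}
Suppose that $\sum_{j=1}^ra_j(t)h_j(t)=0$ on $\cH$, where $h_j$ has weight $w_j$
and $a_j(t)=\sum_{n\ge0}a_{j,n}t^n$ is entire. Then for every real $w$ the
component
$$
S_w(t):=\sum_{n+w_j=w}a_{j,n}t^nh_j(t)
$$
of weight $w$ vanishes identically.
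\end{lemma}

\begin{proof}
Only finitely many of the numbers $n+w_j$ lie below any given bound. So if the
lemma fails, there is a least $w$ with $S_w\not\equiv0$. Fix any $t\in\cH$, and
let $x\to0$ through powers of $1/4$. Taylor's formula gives
$$
0=\sum_{j=1}^ra_j(xt)h_j(xt)=\sum_{j=1}^ra_j(xt)x^{w_j}h_j(t)=x^wS_w(t)+o(x^w).
$$
Hence $S_w(t)=0$, a contradiction.
\end{proof}

\section{Algebraic independence of $F(z)$, $F(z^4)$, and their derivatives}
\label{s3}

Put $\bg:=(g_1,g_2)^T=U\bbf$ and $\tau:=6\pi i$. Since $\bbf(t+\tau)=\bbf(t)$,
we have
\begin{equation}
\label{shift}
\bg(t)=M(t)\bg(t+\tau),\qquad\text{where}\quad
M(t)=\begin{pmatrix} m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix}
:=U(t)U(t+\tau)^{-1}.
\end{equation}
By Theorem~\ref{diagonal}, the entries of $M$ are entire functions of exponential
type, and $\det M=e^{4\tau/3}=1$. We need one more fact, whose proof occupies
Section~\ref{s4} and uses only these properties.

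\begin{theorem}
\label{nonpoly}
Neither $g_1$ nor $g_2$ vanishes identically, and neither $m_{11}m_{12}$ nor
$m_{21}m_{22}$ is a polynomial.
\end{theorem}

By a \emph{differential polynomial} we mean a polynomial $P$ in finitely many of
the indeterminates $y_1^{(n)},y_2^{(n)}$ $(n\ge0)$ whose coefficients are entire
functions of $t$. For a holomorphic vector $\bh=(h_1,h_2)^T$ on $\cH$, we write
$P[\bh]$ for the function obtained by substituting $h_j^{(n)}$ for $y_j^{(n)}$.
For $s\in\mathbb{C}\setminus\{0\}$ let $D_s:=\diag(s,s^{-1})$.

\begin{lemma}
\label{symmetry}
If $P[\bg]=0$, then $P[D_s\bg]=0$ and $P[MD_sM^{-1}\bg]=0$ for all $s\ne0$.
\end{lemma}

\begin{proof}
Write $P=\sum_{d\in\mathbb{Z}}P_d$, where $P_d$ collects the monomials whose
degree in the $y_1^{(n)}$ minus their degree in the $y_2^{(n)}$ equals $d$. By
\eqref{weights}, the terms of $P_d[\bg]$ have weights in $d\delta+\mathbb{Z}$.
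These sets are disjoint for different $d$, so Lemma~\ref{separate} gives
$P_d[\bg]=0$ for each $d$. Therefore $P[D_s\bg]=\sum_ds^dP_d[\bg]=0$.

Next, by Leibniz's rule and a translation of the coefficients, there is a
differential polynomial $Q$ such that
$$
Q[\bh](t+\tau)=P[M\,\bh(\,\cdot+\tau)](t)\qquad\text{for all }\bh.
$$
By \eqref{shift} we have $Q[\bg]=0$. The first part, applied to $Q$, gives
$Q[D_s\bg]=0$. Since $\bg(\,\cdot+\tau)=M^{-1}\bg$, this is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{funcs}}]
Suppose that there is a nontrivial relation. Clear its denominators and put
$z=e^{-t}$. The chain rule and $\bbf=U^{-1}\bg$ express the $F^{(n)}(z)$ and
$F^{(n)}(z^4)$ through the $g_j^{(n)}$ by an invertible linear substitution with
entire coefficients. So $P[\bg]=0$ for some differential polynomial $P\ne0$.
Choose $P$ of least total degree in the $y_j^{(n)}$; this degree is positive.
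Give $y_j^{(n)}$ the weight listed for $g_j^{(n)}$ in \eqref{weights}, and expand
the coefficients of $P$ in powers of $t$. By Lemma~\ref{separate}, we may keep
only the terms of one weight $w$ that occurs in $P$.

Consider the linear differential operators
$$
L_j:=\sum_{n\ge0}\frac{\partial P}{\partial y_j^{(n)}}[\bg]\,\frac{\d^n}{\d t^n}
\qquad(j=1,2).
$$
By the minimality of the degree, they are not both zero. The operator $L_1$
raises weights by $w-\delta$, and $L_2$ raises them by $w+\delta$.

Since $\det M=1$, the derivative of $MD_sM^{-1}$ with respect to $s$ at $s=1$ is
$$
M\begin{pmatrix}1&0\\0&-1\end{pmatrix}M^{-1}
=\begin{pmatrix}a&b\\c&-a\end{pmatrix},
\qquad b=-2m_{11}m_{12},\quad c=2m_{21}m_{22},
$$
with $a$ entire. Differentiating the identity $P[MD_sM^{-1}\bg]=0$ of
Lemma~\ref{symmetry} at $s=1$, we therefore obtain
$$
L_1(ag_1+bg_2)+L_2(cg_1-ag_2)=0.
$$
By Leibniz's rule, this is a sum of the kind considered in Lemma~\ref{separate}.
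If $a_n,b_n,c_n$ are the Taylor coefficients of $a,b,c$ at $0$, its components are
$$
a_n\bigl(L_1(t^ng_1)-L_2(t^ng_2)\bigr),\qquad
b_nL_1(t^ng_2),\qquad c_nL_2(t^ng_1)\qquad(n\ge0),
$$
because their weights $w+n$, $w+n-2\delta$, and $w+n+2\delta$ are all distinct.
Hence
$$
b_nL_1(t^ng_2)=c_nL_2(t^ng_1)=0\qquad\text{for all } n\ge0.
$$
By Theorem~\ref{nonpoly}, infinitely many $b_n$ and infinitely many $c_n$ are
nonzero, and $g_1,g_2\not\equiv0$. So each of $L_1$ and $L_2$ annihilates
infinitely many linearly independent functions on $\cH$. A nonzero linear
differential operator has a kernel of finite dimension. Thus $L_1=L_2=0$, a
contradiction.
\end{proof}

To pass from functions to numbers we quote the following result; see
\cite{N1990} or \cite[Theorem~4.2.1]{N1996}.

\begin{proposition}[Ku.~Nishioka]
\label{Nishioka}
Let $K$ be a number field and $k\ge2$ an integer. Suppose that
$\bF=(F_1,\dots,F_d)^T\in K[[z]]^d$ converges in the unit disc and satisfies
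$\bF(z^k)=B(z)\bF(z)$ with $B(z)\in K(z)^{d\times d}$. Let $\alpha$ be algebraic,
with $0<|\alpha|<1$, and suppose that no $\alpha^{k^j}$ $(j\ge0)$ is a pole of
$B(z)$. Then
$$
\trdeg_{\mathbb{Q}}\mathbb{Q}(F_1(\alpha),\dots,F_d(\alpha))
\ge\trdeg_{K(z)}K(z)(F_1(z),\dots,F_d(z)).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{numbers}}]
Fix $N$, and let $\bF$ consist of the $F^{(n)}(z)$ and $F^{(n)}(z^4)$ with
$n\le N$. Apply the operator $(16z^{15})^{-1}\d/\d z$ up to $N$ times to
$$
F(z^{16})=z^{-4}\bigl((1+z+z^2)F(z^4)-F(z)\bigr).
$$
This shows that $\bF(z^4)=B(z)\bF(z)$ for a matrix $B(z)$ over
$\mathbb{Q}[z,z^{-1}]$. Its only pole in $\mathbb{C}$ is $0$, so
Proposition~\ref{Nishioka} and Theorem~\ref{funcs} give the result.
\end{proof}

\section{Entire functions of exponential type}
\label{s4}

It remains to prove Theorem~\ref{nonpoly}. By Hadamard's factorisation theorem,
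an entire function of exponential type with finitely many zeros has the form
$p(t)e^{\beta t}$, with $p$ a polynomial and $\beta\in\mathbb{C}$. The following
lemma excludes the rows of \eqref{shift} to which this will lead.

\begin{lemma}
\label{norow}
Let $g\not\equiv0$ and $h$ have weights $v$ and $w$, where $v\ne0$ and
$v-w\notin\mathbb{Z}$. Then there are no polynomials $p,q$ and no
$\beta\in\mathbb{C}$ such that
$$
g(t)=p(t)e^{\beta t}g(t+\tau)+q(t)e^{-\beta t}h(t+\tau)\qquad\text{on }\cH.
$$
\end{lemma}

\begin{proof}
Suppose that such an identity holds. Fix $t\in\cH$ with $g(t)\ne0$ and, in case
$\beta\ne0$, with $\Re(\beta t)\ne0$. Let $x\to0$ through powers of $1/4$.
Evaluating the identity at $t/x$ and multiplying by $x^v$, we find
$$
g(t)=e^{\beta t/x}\varphi(x)+x^{v-w}e^{-\beta t/x}\psi(x),
$$
where
$$
\varphi(x):=p(t/x)g(t+\tau x)\qquad\text{and}\qquad\psi(x):=q(t/x)h(t+\tau x).
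$$
These two functions are meromorphic at $x=0$. So each is either identically zero
or asymptotic to a nonzero multiple of an integer power of $x$.

If $\beta\ne0$, then one term on the right tends to $0$, while the other is zero
or tends to infinity. This is impossible, as $g(t)\ne0$. Hence $\beta=0$ and
$$
g(t)-\varphi(x)=x^{v-w}\psi(x).
$$
Since $v-w$ is not an integer, comparing orders at $x=0$ forces $\psi\equiv0$,
and so $\varphi(x)=g(t)$ for all small complex $x\ne0$. Then $p(t/x)\to1$, so
$p\equiv1$, and $g$ is constant near~$t$. But a nonzero constant does not have
weight $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{nonpoly}}]
The weights of $g_1$ and $g_2$, taken in either order, satisfy the conditions of
Lemma~\ref{norow}. The indices $1$ and $2$ may therefore be exchanged in both
steps below.

Suppose that $g_2\equiv0$. Then $g_1\not\equiv0$, since $\bbf\not\equiv0$, and the
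second row of \eqref{shift} gives $m_{21}\equiv0$. Thus $m_{11}m_{22}=1$, so
$m_{11}$ has no zeros and equals $pe^{\beta t}$ with $p$ constant. The first row
now reads $g_1(t)=pe^{\beta t}g_1(t+\tau)$, contrary to Lemma~\ref{norow}. Hence
$g_2\not\equiv0$, and likewise $g_1\not\equiv0$.

Suppose that $m_{11}m_{12}$ is a polynomial. If it is nonzero, both factors have
finitely many zeros. If it is zero, one factor vanishes identically, and the other
has no zeros because $\det M=1$. In both cases Hadamard's theorem gives
$m_{11}=p(t)e^{\beta t}$ and $m_{12}=q(t)e^{-\beta t}$ with polynomials $p,q$.
The first row of \eqref{shift} again contradicts Lemma~\ref{norow}. The second
row deals with $m_{21}m_{22}$ in the same way.
\end{proof}

\section{Radial asymptotics and other Mahler functions}
\label{s5}

The asymptotic formula of \cite[Theorem~3]{BCZ} can be read off from
$\bbf=U^{-1}\bg$. For $t>0$ we have $g_1(t)=O(t^\delta)$ and
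$g_2(t)=O(t^{-\delta})$. Since $2\delta>1$,
$$
F(e^{-t})=\kappa g_2(t)+O(t^{1-\delta})\qquad\text{as } t\to0^+,
$$
where $\kappa$ is the top entry of the second column of $U(0)^{-1}$. That column
is an eigenvector of $A(0)$, proportional to $(\rho^2,1)^T$, so $\kappa\ne0$.
The function $\kappa g_2(t)=\lim_{n\to\infty}4^{-n\delta}F(e^{-t/4^n})$ is
nonnegative and nonincreasing for $t>0$. It is also analytic and not identically
zero, hence positive. Setting $C(e^{-t}):=\kappa t^\delta g_2(t)$, we get
$$
F(z)=\frac{C(z)}{(1-z)^{\delta}}\,(1+O(1-z))\qquad\text{as } z\to1^-,
$$
where $C(z)=C(z^4)$ is real analytic and bounded away from $0$ and $\infty$ on
$(0,1)$.

The proof of Theorem~\ref{funcs} used little about equation \eqref{Fdefn}, and it
gives the following criterion.

\begin{proposition}
\label{general}
Let $k\ge2$ be an integer and let $B(z)\in GL_2(\mathbb{C}[z,z^{-1}])$. Suppose
that $B(1)$ has eigenvalues $k^{\pm\delta}$ with $\delta$ real and irrational. If
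$\bF\not\equiv0$ is holomorphic in the unit disc and $\bF(z)=B(z)\bF(z^k)$, then
the two entries of $\bF$ and all their derivatives are algebraically independent
over $\mathbb{C}(z)$.
\end{proposition}

\begin{proof}
Take $\bbf(t)=\bF(e^{-t})$ and $A(t)=B(e^{-t})$, and define weights using $k$ in
place of~$4$. We have $\|A^{(j)}(0)\|=O(N^j)$ for some $N\ge1$, and the induction
in Section~\ref{s2} gives $\|\bu_n\|=O((2N)^n)$, because $3N/k<2N$. Also
$\det B(z)=z^m$ for some integer $m$, so $\det U(t)=e^{-mt/(k-1)}$. With
$\tau=2\pi i(k-1)$, the rest of the argument is unchanged.
\end{proof}

Proposition~\ref{general} applies to $(G(z),G(z^4))^T$, where $G(z)$ is the second
series of \cite{DS2009}, which satisfies $zG(z)=(1+z+z^2)G(z^4)-G(z^{16})$. It
also applies to $(S(z),S(z^2))^T$, where $S(z)=zS(z^2)+S(z^4)$ is the Baum--Sweet
series, with $k=4$ and
$B(z)=\bigl(\begin{smallmatrix}1+z^3&z\\ z^2&1\end{smallmatrix}\bigr)$.
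This recovers one of the principal applications in~\cite{DHR}.

\end{document}
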